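# When does Fourier restriction imply Lebesgue points?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p\le 2$ and $1\le q<\infty$. We determine when an $L^p(\mathbb R^d)\to L^q(\mu)$ restriction estimate forces $\mu$-almost every point to be a Lebesgue point of $\hat f$, for every $f\in L^p$. This holds for all measures $\mu$ if and only if $q>p$ or $p'$ is an even integer. The result solves two problems of Bulj and Kovač and answers two questions recorded by Bilz. For spheres it gives Lebesgue points in the full Stein–Tomas range.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. Let $\operatorname{avg}_E$ denote the Lebesgue average over $E$. Suppose that a $\sigma$-finite Borel measure $\mu$ on $\mathbb R^d$ satisfies

$$\|\hat f\|_{L^q(\mu)}\le A\|f\|_p\qquad\text{for all Schwartz } f. \tag{R}$$

Then $f\mapsto \hat f$ extends to an operator $\mathcal R:L^p\to L^q(\mu)$. Müller, Ricci and Wright [MRW] initiated the study of whether $\mathcal Rf$ is a pointwise value of $\hat f$, in the following sense:

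$$\text{for every } f\in L^p,\qquad \lim_{t\to0}\operatorname{avg}_{B(\xi,t)}|\hat f-\mathcal Rf(\xi)|=0\quad\text{for $\mu$-a.e. }\xi. \tag{L}$$

### Previous results

Property (L) was proved for curved planar arcs and $p<8/7$ in [MRW], and for spheres and $p\le 8/7$ by Vitturi [V]. Ramos [R1] reached $p<4/3$ for the circle and $p\le4/3$ for higher-dimensional spheres. Fraccaroli [F] treated convex curves for $p<4/3$. Jesurum [J] treated the moment curve in its full restriction range.

For general measures and $q>p$, Kovač [K] proved that smooth *signed* averages of $\hat f$ converge $\mu$-a.e. He obtained Lebesgue points only for $f\in L^{2p/(p+1)}$. Bulj and Kovač [BK] proved multi-parameter versions with the same loss. None of these results gives Lebesgue points for an exponent above $4/3$.

Bulj and Kovač [BK, Problems 2 and 3] ask whether (R) with $q>p$ implies convergence of averages over axis-parallel ellipsoids for all $f\in L^p$, and whether it implies (L). Bilz [Bi, §1.1] records the latter question and also the question whether the assumption $q>p$ can be removed.

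### New results

**Theorem 1.** *Fix $d\ge1$, $1<p\le2$ and $1\le q<\infty$. Then (R) implies (L) for every $\mu$ on $\mathbb R^d$ if and only if $q>p$ or $p'$ is an even integer.*

This follows from the next two theorems. Define the strong $r$-maximal function

$$\mathcal M_rh(\xi)=\sup_E\big(\operatorname{avg}_{\xi+E}|h|^r\big)^{1/r},$$

where $E$ ranges over axis-parallel boxes centred at $0$.

**Theorem 2.** *Assume (R) and one of the following:*

*(a) $1<p<2$, $q>p$ and $1\le r<p'$;*

*(b) $p'$ is an even integer and $1\le r<2$.*

*Then every $f\in L^p$ satisfies*

$$\|\mathcal M_r\hat f\|_{L^q(\mu)}\le C_{d,p,q,r}\,A\|f\|_p, \tag{1}$$

$$\lim_{\operatorname{diam}E\to0}\operatorname{avg}_{\xi+E}|\hat f-\mathcal Rf(\xi)|^r=0\quad\text{for $\mu$-a.e. }\xi. \tag{2}$$

**Theorem 3.** *Let $d\ge1$ and $1<p<2$, with $p'$ not an even integer. There is a compactly supported probability measure $\mu$ on $\mathbb R^d$ satisfying (R) for all $q\le p$, and there is $f\in L^p$, such that*

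$$\limsup_{t\to0}\big|\operatorname{avg}_{B(\xi,t)}\hat f\big|=\infty\quad\text{for $\mu$-a.e. }\xi.$$

Thus even the signed averages can diverge when $q=p$. Theorem 2(a) has the following consequences.

* An axis-parallel ellipsoid lies in a concentric box of comparable volume. So both problems of [BK] have positive answers.
* By the Stein–Tomas theorem, (L) holds on $S^{d-1}$ for $p\le 2(d+1)/(d+3)$. This exceeds $4/3$ when $d\ge4$. Every further restriction estimate with $q>p$ upgrades in the same way. For instance, the estimate announced in [O], interpolated with $L^1\to L^\infty$, would give (L) on $S^2$ for all $p<3/2$.
* On the circle, (1) holds for all $r\le4$, $p<4/3$ and $q\le p'/3$. This answers Question 1 of Ramos [R2].

The range $r<p'$ in (a) is optimal. For $r>p'$, the function $\hat f$ need not be locally in $L^r$. For $r=p'$, (1) fails for Lebesgue measure and $q=p'$.

The arXiv version of [R2, §4.3] asserts a stronger obstruction for $\mathcal M_r$ on spheres, using the indicator of $B^{d-1}(0,t)\times(-1,1)$. The lower bound used there is too large. On the sphere, the maximal function of that indicator is comparable to $\prod_{j<d}(t/(t+|\xi_j|))^{1/r}$, which is consistent with (1).

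### Methods

Our starting point is Jesurum's argument [J], which builds on [MRW, V, R1, R2]. It linearizes the $r$-maximal operator, takes a power of the adjoint, and controls the result by iterated maximal operators and Hausdorff–Young. Section 3 applies this argument to an arbitrary measure, which is possible when $p'$ is even.

Section 2 also uses iteration and Hausdorff–Young, but iterates maximal operators acting on $f$ instead of $\hat f$. This removes the need to take powers.

Sections 4–6 show that evenness is necessary when $q\le p$. The construction combines the sign change behind the failure of the Hardy–Littlewood majorant property [HL, Ba], the Hilbert matrix familiar from Menshov-type divergent orthogonal series, and Riesz products.

## 2. Proof of Theorem 2(a)

In both cases of Theorem 2 it suffices to prove (1) for $f\in C_c^\infty$. Indeed, if $f_n\to f$ in $L^p$, then $\hat f_n\to\hat f$ in $L^{p'}$. Hence $\mathcal M_r\hat f\le\liminf\mathcal M_r\hat f_n$ everywhere, and Fatou's lemma gives (1). For any Schwartz $g$, the $r$-th root of the upper limit in (2) is at most $\mathcal M_r(\hat f-\hat g)+|\mathcal R(f-g)|$ a.e. This can be made arbitrarily small in $L^q(\mu)$, so (2) follows.

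In this section, $f$ is bounded and compactly supported. By approximation in $L^1\cap L^p$, (R) holds for such $f$.

Let $\mathcal D_k$ be the set of intervals $2^k[m,m+1)$, $m\in\mathbb Z$. For $\mathbf k\in\mathbb Z^d$ let $\mathcal D_{\mathbf k}$ be the corresponding product grid. Put

$$G_\rho f(\xi)=\sup_{\mathbf k\in\mathbb Z^d}\Big(\sum_{Q\in\mathcal D_{\mathbf k}}|\widehat{f1_Q}(\xi)|^\rho\Big)^{1/\rho}.$$

The first lemma controls the size of $\hat f$ near $\xi$ by Fourier transforms evaluated at $\xi$ itself.

**Lemma 4.** *For $2\le r<\infty$ we have $\mathcal M_r\hat f(\xi)\le C_d\,G_{r'}f(\xi)$ for every $\xi$.*

*Proof.* Up to a factor $2^d$, it suffices to consider the boxes $E=\prod_j[-2^{-k_j-1},2^{-k_j-1}]$.

In one variable, let $x^{(n)}$ be the left endpoint of the interval of $\mathcal D_{k-n}$ containing $x$. Then

$$e(-x\eta)=e(-x^{(0)}\eta)+\sum_{n\ge1}\big(e(-x^{(n)}\eta)-e(-x^{(n-1)}\eta)\big).$$

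The $n$-th difference vanishes if that interval is the left half of its parent. Otherwise it equals $e(-x^{(n)}\eta)(1-e(2^{k-n}\eta))$. The last factor has modulus at most $\pi2^{-n}$ when $|\eta|\le2^{-k-1}$.

Multiply these expansions over the $d$ coordinates and integrate against $f(x)e(-x\cdot\xi)$. For $\eta\in E$ this gives

$$\hat f(\xi+\eta)=\sum_{\mathbf n\in\mathbb N_0^d}m_{\mathbf n}(\eta)\sum_{Q\in\mathcal D'_{\mathbf n}}\widehat{f1_Q}(\xi)\,e(-c_Q\cdot\eta).$$

Here $\mathcal D'_{\mathbf n}\subset\mathcal D_{\mathbf k-\mathbf n}$, the point $c_Q$ is the lower corner of $Q$, and $|m_{\mathbf n}|\le\pi^d2^{-|\mathbf n|}$ with $|\mathbf n|=\sum n_j$.

The inner sum is a trigonometric polynomial in $\eta$. It has a period box of volume $2^{|\mathbf n|}|E|$ containing $E$. By Hausdorff–Young for Fourier series, its $L^r$ average over $E$ is at most $2^{|\mathbf n|/r}G_{r'}f(\xi)$. Summing $2^{-|\mathbf n|/r'}\le 2^{-|\mathbf n|/2}$ finishes the proof. ∎

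Call an operator $S$ *admissible* if each $Sf$ is a Borel function and, for every $\xi$, the map $f\mapsto Sf(\xi)$ is a seminorm bounded by $\|f\|_1$. Fix $\rho\ge1$ and define

$$(V_jS)f=\sup_{k\in\mathbb Z}\Big(\sum_{I\in\mathcal D_k}\big(S(f1_{\{x_j\in I\}})\big)^\rho\Big)^{1/\rho}.$$

Then $V_jS$ is again admissible. The next lemma is a form of the variational Christ–Kiselev lemma [CK; OSTTW, Appendix B]. The device of iterating a Christ–Kiselev lemma over the coordinates appears in [BK].

**Lemma 5.** *Let $p<\rho\le q$. If $S$ is admissible and $\|Sf\|_{L^q(\mu)}\le B\|f\|_p$ for all $f$, then $\|(V_jS)f\|_{L^q(\mu)}\le C_{p,\rho}B\|f\|_p$.*

*Proof.* Let $\|f\|_p=1$ and $m(t)=\int_{x_j<t}|f|^p$. Since $m$ is continuous, the map $x\mapsto m(x_j)$ pushes $|f|^pdx$ forward to Lebesgue measure on $[0,1]$. For a dyadic interval $J\subset[0,1)$ put $f_J=f1_{\{m(x_j)\in J\}}$. Then $\|f_J\|_p^p=|J|$.

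For $I=[a,b)$, decompose $(m(a),m(b))$ into its maximal dyadic subintervals $J$. There are at most two of each length, and $f1_{\{x_j\in I\}}=\sum_Jf_J$ in $L^1$. Disjoint intervals $I$ use different intervals $J$. Hence, pointwise,

$$(V_jS)f\le2\sum_{n\ge0}\Big(\sum_{|J|=2^{-n}}(Sf_J)^\rho\Big)^{1/\rho}.$$

As $\rho\le q$, Minkowski's inequality bounds the $L^q(\mu)$ norm by $2B\sum_n2^{n/\rho-n/p}$. ∎

To prove (a), we may assume $2\le r<p'$ by Hölder's inequality. Take $\rho=\min(r',q)>p$ and $Sf=|\hat f|$. Then

$$G_{r'}f\le G_\rho f\le(V_d\cdots V_1S)f.$$

Lemma 4 and $d$ applications of Lemma 5 give (1). ∎

## 3. Proof of Theorem 2(b)

Let $p'=2k$ and let $f$ be Schwartz. Let $u$ be defined like $\mathcal M_r\hat f$, but with a fixed finite family of boxes. By monotone convergence it suffices to bound $u$. Choose a maximizing box $E(\xi)$ measurably, and set

$$a_\xi(\eta)=u(\xi)^{1-r}\,\frac{1_{E(\xi)}(\eta)}{|E(\xi)|}\,\big(|\hat f|^{r-2}\overline{\hat f}\,\big)(\xi+\eta),$$

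with value $0$ where $u(\xi)$ or $\hat f(\xi+\eta)$ vanishes. Then $\int\hat f(\xi+\eta)a_\xi(\eta)\,d\eta=u(\xi)$. By Hölder's inequality,

$$\int|h(\zeta+\eta)a_\xi(\eta)|\,d\eta\le\mathcal M_rh(\zeta)\qquad\text{for all }h,\zeta,\xi. \tag{3}$$

Let $0\le g\in L^1(\mu)$ with $\|g\|_{L^{q'}(\mu)}\le1$. Define a finite complex measure $\lambda$ by

$$\int h\,d\lambda=\iint h(\xi+\eta)a_\xi(\eta)g(\xi)\,d\eta\,d\mu(\xi).$$

The dual of (R) gives $\|\widehat{g\mu}\|_{2k}\le A$. So $(g\mu)^{*k}$ has a density of $L^2$ norm at most $A^k$.

Apply (3) $k$ times. Since $r<2$, the strong maximal theorem shows that $\mathcal M_r$ is bounded on $L^2$. Writing $\mathcal M_r^k$ for its $k$-th iterate, we obtain

$$\Big|\int h\,d\lambda^{*k}\Big|\le\int\mathcal M_r^kh\,d(g\mu)^{*k}\le CA^k\|h\|_2 .$$

Plancherel's theorem gives $\|\hat\lambda\|_{2k}\le CA$. Therefore

$$\int ug\,d\mu=\int\hat f\,d\lambda=\int f\hat\lambda\le CA\|f\|_p.$$

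Taking the supremum over $g$ proves (1). ∎

## 4. A model counterexample

From now on $1<p<2$, and $s=p'$ is not an even integer.

Let $\mathcal F_m$ be the space of functions on $\mathbb C^m$ of the form

$$F(z)=\sum_{\alpha,\beta\in\mathbb N_0^m}c_{\alpha\beta}\frac{z^\alpha\bar z^\beta}{(\alpha!\beta!)^{1/s}},\qquad\|F\|=\|c\|_{\ell^p}<\infty. \tag{4}$$

By Hölder's inequality the series converges absolutely and point evaluations are bounded. Put

$$F^{[l]}(z)=F(z_1,\dots,z_l,0,\dots,0),\qquad F^*=\max_{l\le m}|F^{[l]}|.$$

For a finitely supported positive measure $\nu$ on $\mathbb C^m$, with total mass $|\nu|$, put

$$[\nu]=\sup_{\|F\|\le1}\int|F|^p\,d\nu .$$

Testing on $F=1$ shows $|\nu|\le[\nu]$.

We use a standard consequence of Minkowski's inequality: for $u\ge p$, norms of operators $\ell^p\to L^u$ multiply under tensor products. In particular $[\nu\times\nu']=[\nu][\nu']$.

The goal of this section is the following statement.

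**Proposition 6.** *For every $\varepsilon>0$ there are $m$, a finitely supported probability measure $\sigma$ on $\mathbb C^m$, and a polynomial $F\in\mathcal F_m$ with $F(0)=0$, such that*

$$[\sigma]\le1+\varepsilon,\qquad\|F\|\le\varepsilon,\qquad\sigma\{F^*\le1/\varepsilon\}\le\varepsilon.$$

### 4.1. Two points

A map $w$ from a finite probability space $\Omega$ to $\mathbb C^m$ defines an operator $T:\mathcal F_m\to L^2(\Omega)$ by $TF=F\circ w$. For a unimodular function $\chi$ on $\Omega$, put

$$\kappa_T(\chi)=\|T\|^{-2}\sup_{\|F\|,\|G\|\le1}|\langle\chi\,TF,TG\rangle|.$$

We have $\kappa_T(\chi)=\kappa_T(\bar\chi)\le1$. The supremum is the norm of $T^*\chi T:\ell^p\to\ell^s$, so $\kappa$ is multiplicative under tensor products.

The next lemma is the only place where we use that $s$ is not even.

**Lemma 7.** *Give $\Omega=\{\pm1\}$ the uniform measure. There are a map $w:\Omega\to\mathbb C^m$, a unimodular function $\phi$ on $\Omega$, and unit vectors $F^\pm\in\mathcal F_m$ such that*

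$$TF^+=\|T\|\phi,\qquad TF^-=\|T\|\bar\phi,\qquad\kappa_T(\phi^4)<1.$$

*Proof.* We use the classical absolutely convergent expansion

$$|1+e^{i\theta}|^s=\sum_{n\in\mathbb Z}a_ne^{in\theta},\qquad a_n=\frac{\Gamma(s+1)}{\Gamma(s/2+n+1)\,\Gamma(s/2-n+1)}.$$

Here $a_1>0$. Since $s/2\notin\mathbb Z$, the $a_n$ are nonzero and eventually alternate in sign. Fix $k\ge5$ with $a_k<0$.

For a finite even positive measure $\Lambda$ on $\mathbb R/2\pi\mathbb Z$, write $\Lambda_n=\int e^{-in\theta}d\Lambda$ and

$$J(\theta)=\sum_na_ne^{\Lambda_n}e^{in\theta}.$$

We claim that $\Lambda=\sum_{l=1}^m\lambda_l(\delta_{\vartheta_l}+\delta_{-\vartheta_l})$, with $\lambda_l>0$, can be chosen so that every maximizer $\theta\in[-\pi,\pi]$ of $J$ satisfies

$$\frac{3\pi}{4k}<|\theta|<\frac{5\pi}{4k}. \tag{5}$$

First let $\Lambda$ have a trigonometric polynomial density, with $e^{\Lambda_{\pm1}}=B/a_1$ and $e^{\Lambda_{\pm k}}=B/|a_k|$. Take $\Lambda_0$ large enough to make the density positive, and all other $\Lambda_n$ zero. As $B\to\infty$,

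$$J(\theta)=\text{const}+2B(\cos\theta-\cos k\theta)+O(1)$$

uniformly in $\theta$. Comparison with $\theta=\pi/k$ shows that a maximizer of $\cos\theta-\cos k\theta$ has both $\cos\theta\ge\cos(\pi/k)$ and $-\cos k\theta\ge\cos(\pi/k)$. It therefore satisfies $4\pi/5\le k|\theta|\le\pi$. So (5) holds for a large $B$.

Now approximate $\Lambda$ weakly by finitely supported even positive measures of the same mass. The corresponding functions $J$ converge uniformly, by dominated convergence. Thus (5) persists, and the claim follows.

Define $w_l(\omega)=\lambda_l^{1/s}e^{i\omega\vartheta_l/2}$. For a unit vector $g\in L^2(\Omega)$ put $v(g)=g(1)\overline{g(-1)}$, which ranges over the closed unit disc. Direct computation gives $\|T^*g\|^s=2^{-s}\Xi(v(g))$, where

$$\Xi(v)=\sum_{\alpha,\beta}\frac{\lambda^{\alpha+\beta}}{\alpha!\beta!}\Big(2+2\operatorname{Re}\big(ve^{-i(\alpha-\beta)\cdot\vartheta}\big)\Big)^{s/2}.$$

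The function $\Xi$ is convex, and $\Xi(e^{i\theta})=J(\theta)$. It is nonconstant by (5), so it attains its maximum only on the boundary of the disc.

Call a unit vector $g$ *extremal* if $\|T^*g\|=\|T\|$. We have shown that this holds exactly when $v(g)=e^{i\theta}$ with $\theta$ a maximizer of $J$. By the equality case of Cauchy–Schwarz, it also holds exactly when $\|T\|g=TF$ for some unit vector $F$.

Let $\theta_0\in(0,\pi)$ maximize $J$, and put $\phi(\omega)=e^{i\omega\theta_0/2}$. Since $J$ is even, both $\phi$ and $\bar\phi$ are extremal. This gives $F^\pm$.

Suppose $\kappa_T(\phi^4)=1$. The image of the unit ball under $T$ is compact, so there is an extremal $g$ for which $\phi^4g$ is also extremal. But $v(\phi^4g)=e^{4i\theta_0}v(g)$. Hence $4\theta_0$ is a difference of two maximizers modulo $2\pi$. By (5), such differences have modulus less than $5\pi/(2k)$, whereas $3\pi/k<4\theta_0<\pi$. This is a contradiction. ∎

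**Lemma 8.** *For every $n\ge2$ there are a finite probability space $\Omega$, a map $w:\Omega\to\mathbb C^m$, unimodular functions $\Phi,\zeta_1,\dots,\zeta_n$ on $\Omega$, and unit vectors $F_1,\dots,F_n\in\mathcal F_m$ such that $TF_j=\|T\|\,\bar\zeta_j\Phi$ and*

$$\kappa_T\Big(\prod_{j\in U}\zeta_j^{\pm1}\Big)\le\frac1n\qquad\text{whenever }|U|\ge3,\text{ for all choices of signs.} \tag{6}$$

*Proof.* Let $\kappa<1$ be the value of $\kappa_T(\phi^4)$ in Lemma 7, and choose $M$ with $\kappa^M\le1/n$. Take the tensor product of $M\binom n2$ copies of that system. Assign $M$ copies to each unordered pair in $\{1,\dots,n\}$.

Let $\Phi$ be the product of all copies of $\phi$. Let $\zeta_j$ be the product of $\phi^2$ over the copies whose pair contains $j$. Let $F_j$ be the tensor product of $F^-$ on these copies and $F^+$ on the others. Then $TF_j=\|T\|\bar\zeta_j\Phi$.

If $|U|\ge3$, two indices of $U$ carry the same sign. On each of the $M$ copies assigned to that pair, the function in (6) has the factor $\phi^{\pm4}$. Multiplicativity gives (6). ∎

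### 4.2. Inserting the Hilbert matrix

**Lemma 9.** *For every $\varepsilon'>0$ there are a nonzero finitely supported positive measure $\nu$ on some $\mathbb C^{m'}$ and $F\in\mathcal F_{m'}$ with $F(0)=0$, such that*

$$[\nu]\le1,\qquad\|F\|^p\le\varepsilon'|\nu|,\qquad F^*\ge1\text{ on }\operatorname{supp}\nu.$$

*Proof.* Fix $N\ge2$, put $\lambda=N^{1/p}$, and let $K$ be large. Apply Lemma 8 with $n=2NK$. Label its indices by pairs $(l,k)$, $1\le l\le2N$, $1\le k\le K$, in lexicographic order.

Let $H_{il}=1/(i-l)$ for $i\ne l$, and $H_{ii}=0$. For $N<i\le2N$ and $\omega\in\Omega$, consider the point $(w(\omega),z)\in\mathbb C^{m+n}$ with

$$z_{l,k}=\lambda K^{-1/s}H_{il}\,\zeta_{l,k}(\omega).$$

Let $\nu_0$ be the image of counting measure in $i$ times the probability measure on $\Omega$. Then $|\nu_0|=N$. We claim that, for $K$ large in terms of $N$ and $p$,

$$[\nu_0]^{1/p}\le C_p\lambda\|T\|. \tag{7}$$

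Let $\|G\|\le1$. List the variables $z_{l,k},\bar z_{l,k}$ as $y_1,\dots,y_{2n}$, and write

$$G=\sum_{h\ge0}G^{(h)},\qquad G^{(h)}=\sum_{|\gamma|=h}\frac{y^\gamma}{(\gamma!)^{1/s}}G_\gamma(w),\qquad\sum_\gamma\|G_\gamma\|^p\le1.$$

*Degree 0.* Since $p<2$, we have $\|G^{(0)}\|_{L^p(\nu_0)}\le N^{1/p}\|T\|=\lambda\|T\|$.

*Degree 1.* At the point labelled $(i,\omega)$, the terms $z_{l,k}G_{l,k}$ sum to $\lambda\sum_lH_{il}U_l(\omega)$, where

$$U_l=K^{-1/s}\sum_k\zeta_{l,k}\,TG_{l,k}.$$

Hölder's inequality gives $\|U_l\|_{L^p(\Omega)}^p\le\|T\|^p\sum_k\|G_{l,k}\|^p$. By M. Riesz's theorem, $H$ is bounded on $\ell^p$ uniformly in $N$. So these terms contribute at most $C_p\lambda\|T\|$ in $L^p(\nu_0)$. The terms containing $\bar z_{l,k}$ are handled identically.

*Degree $h\ge2$.* Fix $i$ and a unit vector $g\in L^2(\Omega)$. Each $y_a$ is a scalar of modulus at most $\lambda K^{-1/s}$ times a function $\chi_a$, where $\chi_1,\dots,\chi_{2n}$ lists the $\zeta_j$ and $\bar\zeta_j$. For $\mathbf a\in\{1,\dots,2n\}^h$ put $\chi_{\mathbf a}=\chi_{a_1}\cdots\chi_{a_h}$ and

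$$\beta_{\mathbf a}=\|T\|^{-1}\max_{\|Y\|\le1}|\langle\chi_{\mathbf a}TY,g\rangle|\le1 .$$

Let $\mathbb E$ denote the average over $\mathbf a$. Each $\gamma$ corresponds to $h!/\gamma!$ tuples $\mathbf a$, and $2n/K=4N$. So Hölder's inequality gives

$$|\langle G^{(h)}(i,\cdot),g\rangle|\le\|T\|\Big(\frac{(4N\lambda^s)^h}{h!}\,\mathbb E\beta_{\mathbf a}^s\Big)^{1/s}.$$

Choose $Y_{\mathbf a}$ in the unit ball with $\langle\chi_{\mathbf a}TY_{\mathbf a},g\rangle=\|T\|\beta_{\mathbf a}$. By Cauchy–Schwarz,

$$(\mathbb E\beta_{\mathbf a})^2\le\|T\|^{-2}\big\|\mathbb E\,\chi_{\mathbf a}TY_{\mathbf a}\big\|_2^2\le\mathbb E_{\mathbf a,\mathbf a'}\,\kappa_T(\chi_{\mathbf a}\bar\chi_{\mathbf a'})\le\frac1n+\binom{2h}2\frac1n\le\frac{2h^2}n.$$

In the third step, the $2h\ge4$ underlying indices $j$ are distinct except with probability at most $\binom{2h}2/n$. When they are distinct, (6) applies.

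Since $\beta_{\mathbf a}^s\le\beta_{\mathbf a}$, we conclude that

$$\sum_{h\ge2}\|G^{(h)}\|_{L^p(\nu_0)}\le\lambda\|T\|\sum_{h\ge2}\Big(\frac{(4N\lambda^s)^h}{h!}\Big)^{1/s}\Big(\frac{2h^2}n\Big)^{1/(2s)}.$$

For fixed $N$, the last sum tends to $0$ as $K\to\infty$. This proves (7).

Now take

$$F_0(w,z)=K^{-1/p}\sum_{l,k}z_{l,k}F_{l,k}(w).$$

Then $F_0(0)=0$ and $\|F_0\|^p=2N$. At the point labelled $(i,\omega)$, set all $z_{l,k}$ with $l>i$ equal to zero. Since $\zeta_jTF_j=\|T\|\Phi$, the resulting value of $F_0$ is

$$\lambda\|T\|\,\Phi(\omega)\sum_{l<i}\frac1{i-l}.$$

Thus $F_0^*\ge\lambda\|T\|\log N$ on $\operatorname{supp}\nu_0$.

Put $\nu=\nu_0/(C_p\lambda\|T\|)^p$, with $C_p$ from (7), and $F=F_0/(\lambda\|T\|\log N)$. Then $\|F\|^p=2(C_p/\log N)^p|\nu|$. It remains to take $N$ large. ∎

### 4.3. Proof of Proposition 6

Take $\nu,F$ from Lemma 9, and let $M=|\nu|\le1$. For $0<\delta\le1/2$, let $\sigma_0$ be $\delta\nu$ plus an atom of mass $1-\delta M$ at the origin.

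Given $G$, put $x=|G(0)|$ and $y=\|G-G(0)\|$, so that $\|G\|^p=x^p+y^p$. By convexity,

$$(a+b)^p\le(1-\tau)^{1-p}a^p+\tau^{1-p}b^p\qquad(0<\tau<1).$$

We use this with $\tau=\delta^{s-1}$, for which $\tau^{p-1}=\delta$ and $(1-\tau)^{1-p}\le1+2\tau$. It gives

$$\int|G|^pd\sigma_0\le(1-\delta M)x^p+\delta(M^{1/p}x+y)^p\le(1+2M\delta^s)x^p+y^p.$$

Hence $[\sigma_0]\le1+2M\delta^s$.

Let $L\ge1$ and $n=\lceil L/(\delta M)\rceil\le2L/(\delta M)$. Put $\sigma=\sigma_0^{\otimes n}$ and

$$\tilde F(z^{(1)},\dots,z^{(n)})=\frac2\varepsilon\sum_{j=1}^nF(z^{(j)}).$$

Because $F(0)=0$, the summands involve disjoint sets of monomials. Therefore

$$[\sigma]\le e^{4L\delta^{s-1}},\qquad\|\tilde F\|^p\le(2/\varepsilon)^p\,2L\varepsilon'/\delta .$$

With probability at least $1-e^{-L}$, some $z^{(j)}$ lies in $\operatorname{supp}\nu$. Truncating after the first such block shows that $\tilde F^*\ge2/\varepsilon$ there.

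Choose $L$ large, then $\delta$ small, then $\varepsilon'$ small. Finally, replace $\tilde F$ by a sufficiently long finite part of its series. Since $\sigma$ has finite support, this preserves $\tilde F^*>1/\varepsilon$ at the points just considered. ∎

## 5. Realizing the model on the circle

For a trigonometric polynomial $P$ on $\mathbb T=\mathbb R/\mathbb Z$, write $\|P\|=\|\hat P\|_{\ell^p}$.

A *mixture* is a finite family $\mathbf W=(\rho_a,W_a)_a$. Here the $\rho_a>0$ sum to $1$, and each $W_a\ge0$ is a trigonometric polynomial of integral $1$. Put

$$[\mathbf W]=\sup_{\|P\|\le1}\sum_a\rho_a\Big(\int|P|^2W_a\Big)^{p/2}.$$

By Hölder's inequality,

$$\int|P|^p\sum_a\rho_aW_a\le[\mathbf W]\,\|P\|^p. \tag{8}$$

Let the integer $D\ge1$ bound the degrees of the $W_a$. Let $\sigma$ be a finitely supported probability measure on $\mathbb C^m$. Given a large integer $K$, split $\{1,\dots,mK\}$ into $m$ consecutive blocks of length $K$. For $j$ in the $l$-th block and $b\in\operatorname{supp}\sigma$, define

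$$t_j(b)=K^{-1/s}b_l,\qquad R_j=K^2(D+R_1+\dots+R_{j-1}).$$

We take $K\ge4$ so large that all $|t_j(b)|\le1/2$. For $c=(a,b)$ put $\rho_c=\rho_a\sigma(\{b\})$ and

$$W_{c,j}(\xi)=W_a(\xi)\prod_{i\le j}\Big(1+\overline{t_i(b)}\,e(R_i\xi)+t_i(b)\,e(-R_i\xi)\Big). \tag{9}$$

This defines a new mixture $\mathbf W^K=(\rho_c,W_{c,mK})_c$.

**Proposition 10.** $\displaystyle\limsup_{K\to\infty}[\mathbf W^K]\le[\mathbf W]\,[\sigma]$.

We will insert the factors of (9) one at a time and show that each costs $1+O(K^{-2/p})$. There are only $mK$ factors, and $2/p>1$.

Fix $0<\eta<1$. For a vector $y=(y_c)$ with nonnegative entries, write $|y|=\sum_cy_c$ and

$$\Psi(y)=\Big(\sum_c\rho_c\,(y_c+\eta|y|)^{p/2}\Big)^{2/p}.$$

The function $\Psi$ is increasing and homogeneous of degree one. It satisfies

$$\eta|y|\le\Psi(y)\le(1+\eta)|y|,\qquad\Psi(y+y')\le\Psi(y)+C_\eta|y'|. \tag{10}$$

For the last inequality, note that adding $y'$ to $y\ne0$ multiplies each $y_c+\eta|y|$ by at most $1+(1+\eta)|y'|/(\eta|y|)$.

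**Lemma 11.** *Let $X$ be a normed space with positive semidefinite Hermitian forms $\langle\cdot,\cdot\rangle_c$ and associated seminorms $\|\cdot\|_c$. Let $|t_c|\le t\le1/2$. Suppose that for all $u_0,u_1,u_{-1}\in X$,*

$$\Psi\big((\|u_0+t_cu_1+\bar t_cu_{-1}\|_c^2)_c\big)\le B\big(\|u_0\|^p+\|u_1\|^p+\|u_{-1}\|^p\big)^{2/p}. \tag{11}$$

*For a finitely supported sequence $(u_x)_{x\in\mathbb Z}$ in $X$, put*

$$y_c=\sum_x\|u_x\|_c^2+2\operatorname{Re}\Big(t_c\sum_x\langle u_{x+1},u_x\rangle_c\Big)\ge0 .$$

*Then $\Psi(y)\le B\,(1+C_{p,\eta}t^{2(s-1)})\big(\sum_x\|u_x\|^p\big)^{2/p}$.*

*Proof.* Normalize so that $B=1$ and $\sum_x\|u_x\|^p=1$. Write $Q(u)=(\|u\|_c^2)_c$. By (10) and (11),

$$\eta|Q(u)|\le\Psi(Q(u))\le\|u\|^2 .$$

Translate the sequence so that $|Q(u_x)|$ is largest at $x=0$. Put $\tau^p=\sum_{x\ne0}\|u_x\|^p$. Then $\sum_{x\ne0}\|u_x\|^2\le\tau^2$.

Expanding the square shows that

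$$y_c\le\|u_0+t_cu_1+\bar t_cu_{-1}\|_c^2+2\sum_{x\ne0}\|u_x\|_c^2 .$$

Hence (10) and (11) give

$$\Psi(y)\le1+C\tau^2. \tag{12}$$

For a second bound, put $y^0=\sum_xQ(u_x)$ and $q_{x,c}=\|u_x\|_c^2+\eta|Q(u_x)|$. The choice of origin gives $q_{x,c}\le\frac{1+\eta}\eta q_{0,c}$. So for $x\ne0$, the term $q_{x,c}$ is at most a fraction $\frac{1+\eta}{1+2\eta}$ of $\sum_{x'}q_{x',c}$. It follows that

$$\Big(\sum_xq_{x,c}\Big)^{p/2}\le q_{0,c}^{p/2}+\theta\sum_{x\ne0}q_{x,c}^{p/2},\qquad\theta=\Big(\frac{1+\eta}{1+2\eta}\Big)^{1-p/2}<1.$$

Summing against $\rho_c$ gives $\Psi(y^0)^{p/2}\le1-(1-\theta)\tau^p$. The same bound then holds for $\Psi(y^0)$. By Cauchy–Schwarz,

$$\sum_c\sum_x|\langle u_{x+1},u_x\rangle_c|\le\eta^{-1}\sum_x\|u_{x+1}\|\|u_x\|\le2\tau/\eta.$$

Therefore

$$\Psi(y)\le1-(1-\theta)\tau^p+Ct\tau. \tag{13}$$

If $\Psi(y)>1$, then (13) forces $\tau\le C't^{1/(p-1)}=C't^{s-1}$. Now (12) finishes the proof. ∎

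*Proof of Proposition 10.* For a vector $\gamma$ with entries in $\{0,\pm1\}$, write

$$t^\gamma(b)=\prod_{\gamma_i=1}t_i(b)\prod_{\gamma_i=-1}\overline{t_i(b)}.$$

For $0\le j\le mK$, let $X_j$ be the space of arrays $P=(P_\gamma)$ of trigonometric polynomials, indexed by $\gamma\in\{0,\pm1\}^{\{j+1,\dots,mK\}}$. Give it the norm $\|P\|^p=\sum_\gamma\|P_\gamma\|^p$. For $c=(a,b)$ put

$$P_c=\sum_\gamma t^\gamma(b)P_\gamma,\qquad Q_j(P)=\Big(\int|P_c|^2W_{c,j}\Big)_c .$$

Let $B_j$ be the best constant in $\Psi(Q_j(P))\le B_j\|P\|^2$ on $X_j$. Then $[\mathbf W^K]\le B_{mK}^{p/2}$.

*The initial constant.* Say that $\gamma\in\{0,\pm1\}^{mK}$ has *type* $(\alpha,\beta)$ if its $l$-th block contains $\alpha_l$ entries $1$ and $\beta_l$ entries $-1$, for each $l$. With $h=|\alpha|+|\beta|$, there are at most $K^h/(\alpha!\beta!)$ such $\gamma$. Each satisfies $t^\gamma(b)=K^{-h/s}b^\alpha\bar b^\beta$.

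By Hölder's inequality within each type, the function $b\mapsto\sum_\gamma t^\gamma(b)v_\gamma$ has $\mathcal F_m$-norm at most $\|v\|_{\ell^p}$. Apply this to $v_\gamma=\hat P_\gamma(x)$ for each $x\in\mathbb Z$. For $P\in X_0$ we obtain

$$\sum_c\rho_c\,Q_0(P)_c^{p/2}\le[\mathbf W]\sum_x\int\Big|\sum_\gamma t^\gamma(b)\hat P_\gamma(x)\Big|^pd\sigma(b)\le[\mathbf W][\sigma]\|P\|^p.$$

By subadditivity of the power $p/2$,

$$B_0^{p/2}\le\Big(1+\frac{\eta^{p/2}}{\min_c\rho_c}\Big)[\mathbf W][\sigma]. \tag{14}$$

*The step from $j-1$ to $j$.* On $X_j$ use the forms $\langle u,v\rangle_c=\int u_c\overline{v_c}\,W_{c,j-1}$. Since $X_{j-1}=X_j^3$, hypothesis (11) holds with $B=B_{j-1}$ and $t_c=t_j(b)$.

Write $R=R_j$ and $D'=R/K^2$. The degree of $W_{c,j-1}$ is at most $D'$. Let $P\in X_j$ have norm $1$. By averaging, some $D'$ consecutive residue classes modulo $R$ carry at most $K^{-2}$ of the sum $\sum_{\gamma,x}|\hat P_\gamma(x)|^p$. Multiplying $P$ by a character does not change $Q_j(P)$, so we may assume that these classes are $R-D',\dots,R-1$. Then

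$$P=P'+P'',\qquad\|P''\|\le K^{-2/p},\qquad P'=\sum_xe(xR\xi)\,u_x .$$

Here the entries of $u_x\in X_j$ have spectrum in $[0,R-D'-1]$, and $\sum_x\|u_x\|^p\le1$.

Each product $(u_x)_c\overline{(u_{x'})_c}\,W_{c,j-1}$ has spectrum in $(-R,R)$. Expanding the last factor of (9) therefore shows that $Q_j(P')$ is exactly the vector $y$ of Lemma 11. In that lemma we may take $t=O(K^{-1/s})$, so $t^{2(s-1)}=O(K^{-2/p})$.

Since $W_{c,j}\le2W_{c,j-1}$, we also have $|Q_j(u)|\le2\eta^{-1}B_{j-1}\|u\|^2$ on $X_j$. By Cauchy–Schwarz and (10), restoring $P''$ increases $\Psi$ by at most $CB_{j-1}K^{-2/p}$. Thus

$$B_j\le B_{j-1}(1+CK^{-2/p}),$$

where $C$ depends only on $p,\eta,\sigma$.

Finally, $(1+CK^{-2/p})^{mK}\to1$ as $K\to\infty$. Combine this with (14), and then let $\eta\to0$. ∎

## 6. Proof of Theorem 3

### 6.1. Test polynomials

Keep the notation of Section 5. To a polynomial $F\in\mathcal F_m$ with coefficients as in (4), associate

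$$P_F(\xi)=\sum_{\alpha,\beta}c_{\alpha\beta}\Big(\frac{\alpha!\beta!}{K^{|\alpha|+|\beta|}}\Big)^{1/p}\sum_{\gamma\text{ of type }(\alpha,\beta)}e\Big(\sum_j\gamma_jR_j\xi\Big).$$

The frequencies are distinct, so the count of types gives $\|P_F\|\le\|F\|$. The polynomial $P_{F^{[l]}}$ consists of the terms of $P_F$ that involve only $R_1,\dots,R_{lK}$.

Put $Z_l(\xi)=K^{-1/p}\sum_{j\in\text{block }l}e(R_j\xi)$. We claim that

$$|P_F-F(Z)|\le C_F\,K^{1-2/p}(1+|Z|)^{\deg F}. \tag{15}$$

Expand a monomial $Z^\alpha\bar Z^\beta$ as a sum over tuples of indices $j$. Then $P_F$ is obtained from $F(Z)$ by keeping only the tuples with distinct entries. By inclusion–exclusion, the discarded part is a linear combination of products, with coefficients independent of $K$. Each product consists of factors $Z_l$ or $\bar Z_l$ and at least one factor

$$K^{-h/p}\sum_{j\in\text{block }l}e(h'R_j\xi),\qquad h\ge2,\quad h'\in\mathbb Z.$$

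Each factor of this last kind has modulus at most $K^{1-2/p}$. This proves (15).

Now let $\lambda$ be a probability measure on $\mathbb T$ such that, for some $b\in\operatorname{supp}\sigma$,

$$\int e(R_j\xi)\,d\lambda=t_j(b),\qquad\int e((R_j-R_i)\xi)\,d\lambda=t_j(b)\overline{t_i(b)}\quad(i\ne j). \tag{16}$$

Then $Z_l$ has mean $b_l$ and variance at most $K^{1-2/p}$. By (15) and Chebyshev's inequality,

$$\lambda\Big\{\max_l\big|P_{F^{[l]}}-F^{[l]}(b)\big|>1\Big\}\to0\qquad(K\to\infty), \tag{17}$$

uniformly over all such $b$ and $\lambda$.

### 6.2. The measure on the circle

For $n\ge1$, take $(\sigma_n,F_n)$ from Proposition 6 with $\varepsilon=2^{-n}$. Let $\mathbf W_0$ consist of the single density $1$. Then $[\mathbf W_0]=1$.

Construct $\mathbf W_n$ from $\mathbf W_{n-1}$ and $\sigma_n$ by (9), with $D$ equal to $1$ plus the sum of all frequencies $R_j$ used earlier. Choose $K=K_n$ so large that

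$$[\mathbf W_n]\le(1+2^{-n})^2[\mathbf W_{n-1}]$$

and the probability in (17), for $F=F_n$, is at most $2^{-n}$. This is possible by Proposition 10 and (17).

List the frequencies from all stages as $R_1<R_2<\cdots$. They satisfy

$$R_j\ge16\,(1+R_1+\dots+R_{j-1}). \tag{18}$$

For $\mathbf b=(b^{(n)})_n\in\prod_n\operatorname{supp}\sigma_n$, the products (9) over successive stages converge weakly to a probability measure $\mu_{\mathbf b}$, a Riesz product. Indeed, by (18) their Fourier coefficients eventually stabilize. For the same reason, $\mu_{\mathbf b}$ satisfies (16) for the frequencies of stage $n$, with $b=b^{(n)}$.

Let $\mu_0$ be the average of $\mu_{\mathbf b}$ with respect to $\prod_n\sigma_n$. It is the weak limit of the averaged densities of the mixtures $\mathbf W_n$. Since $\sup_n[\mathbf W_n]<\infty$, inequality (8) gives

$$\|P\|_{L^p(\mu_0)}\le C\|\hat P\|_{\ell^p} \tag{19}$$

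for every trigonometric polynomial $P$.

Consider the formal series

$$\sum_{k\in\mathbb Z}c_ke(k\xi)=\sum_nP_{F_n}(\xi),$$

where $P_{F_n}$ uses the frequencies of stage $n$. We have $\|c\|_{\ell^p}\le\sum_n2^{-n}$. Let $S_j$ be the sum of the terms that involve only $R_1,\dots,R_j$.

By Proposition 6 and the choice of $K_n$,

$$\mu_0\Big\{\max_l\big|P_{F_n^{[l]}}\big|\le2^n-1\Big\}\le2^{1-n}.$$

For $n\ge2$, each $P_{F_n^{[l]}}$ is a difference of two of the sums $S_j$. The Borel–Cantelli lemma therefore gives

$$\sup_j|S_j|=\infty\qquad\mu_0\text{-a.e.} \tag{20}$$

### 6.3. Passing to $\mathbb R^d$

Identify $\mathbb T$ with $[0,1)$. Let $\mu$ be the product of $\mu_0$ with Lebesgue measure on $[0,1)^{d-1}$. By tensorization, (19) holds for $\mu$ and absolutely convergent Fourier series in $d$ variables. For Schwartz $g$,

$$\hat g(\xi)=\int_{[0,1)^d}e(-y\cdot\xi)\sum_{k\in\mathbb Z^d}g(k+y)e(-k\cdot\xi)\,dy .$$

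Minkowski's and Hölder's inequalities give $\|\hat g\|_{L^p(\mu)}\le C\|g\|_p$. Since $\mu$ is a probability measure, (R) holds for all $q\le p$.

Let $\varphi\ge0$ be a nonzero smooth function supported in $|x|<1/(10d)$. Then $\hat\varphi$ does not vanish on $[0,1]^d$. Define

$$f(x)=\sum_{k\in\mathbb Z}c_k\,\varphi(x_1+k,x_2,\dots,x_d).$$

The summands have disjoint supports, so $f\in L^p$.

Let $\psi$ be smooth and radial, equal to $1$ on $|x|\le2$ and to $0$ on $|x|\ge8$. By (18), multiplication by $\psi(x/R_j)$ keeps exactly those summands of $f$ that correspond to $S_j$. Hence, for every $\xi$,

$$\hat\varphi(\xi)S_j(\xi_1)=\int\hat f(\xi-\eta)\,R_j^d\,\hat\psi(R_j\eta)\,d\eta .$$

Write $\hat\psi(\eta)=\chi(|\eta|)=-\int_0^\infty\chi'(u)1_{\{|\eta|<u\}}\,du$. By Fubini's theorem, the right side of the preceding display equals

$$-\int_0^\infty\chi'(u)\,|B(0,u)|\,\operatorname{avg}_{B(\xi,u/R_j)}\hat f\;du .$$

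Its modulus is at most $C_\psi\sup_{t>0}|\operatorname{avg}_{B(\xi,t)}\hat f|$. By (20), this supremum is infinite for $\mu$-a.e. $\xi$.

Since $\hat f\in L^{p'}$, the averages with $t\ge t_0$ are bounded for each $t_0>0$. The averages are therefore unbounded as $t\to0$, for $\mu$-a.e. $\xi$. This proves Theorem 3, and with Theorem 2 it proves Theorem 1. ∎

## References

Numbering of cited problems and sections follows the arXiv versions.

[Ba] G. F. Bachelis, *On the upper and lower majorant properties in $L^p(G)$*, Quart. J. Math. 24 (1973).

[Bi] C. Bilz, *Large sets without Fourier restriction theorems*, arXiv:2001.10016.

[BK] A. Bulj and V. Kovač, *Multi-parameter maximal Fourier restriction*, arXiv:2208.08111.

[CK] M. Christ and A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001).

[F] M. Fraccaroli, *Uniform Fourier restriction for convex curves*, arXiv:2111.06874.

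[HL] G. H. Hardy and J. E. Littlewood, *Notes on the theory of series (XIX): a problem concerning majorants of Fourier series*, Quart. J. Math. 6 (1935).

[J] M. Jesurum, *Maximal operators and Fourier restriction on the moment curve*, arXiv:2102.09025.

[K] V. Kovač, *Fourier restriction implies maximal and variational Fourier restriction*, arXiv:1811.05462.

[MRW] D. Müller, F. Ricci and J. Wright, *A maximal restriction theorem and Lebesgue points of functions in $\mathcal F(L^p)$*, arXiv:1612.04880.

[O] OpenAI, *Diagonal Fourier extension for positively curved surfaces in three dimensions*, preprint (2026), github.com/openai/math. Not used in the proofs.

[OSTTW] R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, *A variation norm Carleson theorem*, arXiv:0910.1555.

[R1] J. P. G. Ramos, *Maximal restriction estimates and the maximal function of the Fourier transform*, arXiv:1810.06971.

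[R2] J. P. G. Ramos, *Low-dimensional maximal restriction principles for the Fourier transform*, arXiv:1904.10858.

[V] M. Vitturi, *A note on maximal Fourier restriction for spheres in all dimensions*, arXiv:1703.09495.
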